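\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\vk}{\varkappa}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\Wo}{\mathring{W}_2^1}
\newcommand{\av}[1]{\langle #1\rangle_k}

\begin{document}

\title{\textbf{A short proof of the norm resolvent convergence for elliptic
operators in a strip perforated along a curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
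We consider a second order elliptic operator in a planar strip with small
Dirichlet and Robin holes placed non-periodically along a curve. Borisov, Cardone
and Durante proved its norm resolvent convergence, with rates, in four regimes. We
give a short proof of all four theorems under the same assumptions. The test
function is replaced by a constant near each hole, and every regime then follows
from one integral identity and the Poincar\'e inequality in discs. Three of the
estimates come out stronger, one of them in the form conjectured by these authors,
and one homogenized coefficient is corrected. The convergence of the spectrum
follows.
\end{abstract}

\section{Introduction}

Domains with many small holes have been studied in homogenization theory since its
beginning, see \cite{MK}, \cite{CM}. In one of the standard models the holes lie
along a curve or a hypersurface. As they shrink and approach each other, they turn
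into an effective condition on this curve. One asks what this condition is and in
which sense the solutions converge. The classical answers concern a fixed right
hand side, that is, they give strong resolvent convergence.

In \cite{BCD} Borisov, Cardone and Durante obtained norm resolvent convergence for
a strip perforated along a curve. The operator there has variable coefficients, the
perforation is not periodic, and different holes may carry different boundary
conditions. The limit has the Dirichlet condition, a delta-interaction or no
condition on the curve. Each regime is treated by its own argument. The Robin
regimes require conormal derivatives on the boundaries of the holes and auxiliary
Neumann problems. The regimes with a delta-interaction also require a second
homogenized operator on a shifted curve and a $W_2^2$-comparison of the two
homogenized resolvents.

In \cite{BM1}, \cite{BM2} the study was continued for multi-dimensional domains
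perforated along a manifold, with a homogenized Dirichlet condition and with a
nonlinear Robin condition on the holes. In \cite{BK}, \cite{Bo} a non-periodic
perforation of the entire domain was considered.

Another approach to operator estimates is Post's scheme \cite{P}, in which two
forms are compared through a pair of maps between their domains. It was applied to
the Laplacian with periodic Dirichlet holes in \cite{KP}, with periodic Robin balls
in \cite{KPl}, and on perforated manifolds in \cite{AP}. For Neumann and Robin holes
one of the maps is a uniformly bounded extension operator. Such an operator is not
assumed in \cite{BCD}, where the holes may have arbitrarily thin parts.

In the present paper we reprove all the convergence theorems of \cite{BCD}. The main
point is that the test function $v$ need not be extended into a hole. It is enough
to \emph{change} it to a constant in a disc containing the hole. The new function
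$\hv$ is defined in the whole strip, so it can be inserted into the weak form of the
homogenized equation, and the error is an integral over the small discs. As a
result, the solutions are never differentiated on the boundaries of the holes, and
it does not matter that the curve crosses the holes. The shifted curve, the second
operator and the auxiliary Neumann problems all disappear. Apart from the Sobolev,
trace and Poincar\'e inequalities, we quote only the classical $W_2^2$-regularity
for the homogenized equation.

Several ingredients are borrowed. Comparing the forms through two maps is the idea
of \cite{P}, and replacing a function by its mean value near a hole is a familiar
device, used for instance in \cite{KP}. The logarithmic corrector goes back to
\cite{MK}, \cite{CM}. Its anisotropic version, the two integrations by parts in
Lemma~\ref{lmHat} and the use of Fourier series in Lemma~\ref{lmSum} come from
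\cite{BCD}. Local inequalities like those of Lemma~\ref{lmCell} are used in
\cite{BK}, \cite{Bo}. No result of these works is assumed below.

The paper is organized as follows. Section~2 contains the problem and the results,
and Section~3 the lemmata common to all regimes. The resolvent estimates are proved
in Sections~4--6 and the convergence of the spectrum in Section~7. Section~8, which
the proofs do not use, comments on the form of one assumption.

\section{Problem and main results}

Let $\Om:=\{x\in\mathbb{R}^2:\,0<x_2<d\}$. Let $\g\subset\Om$ be a simple curve,
closed or infinite, at a positive distance from $\p\Om$. Its arc length
parametrization $\varrho(s)$ has bounded continuous derivatives of orders one to
three. As in \cite{BCD}, the arc length $s$ and the signed distance $\tau$ to $\g$
are coordinates in a neighbourhood $\Pi:=\{|\tau|<\tau_0\}$, with a small fixed
$\tau_0$. If $\g$ is closed, we denote its length by $\ell$, regard functions of $s$
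as $\ell$-periodic, and put $\mathcal{N}:=\{-\ell/2\}$. If $\g$ is infinite, we put
$\ell:=1$ and $\mathcal{N}:=\mathbb{Z}$.

Let $\e>0$ be small and $0<\eta=\eta(\e)\leqslant1$. We are given points
$y_k=\varrho(s_k)$ indexed by a disjoint union $\M=\M_0\cup\M_1\subseteq\mathbb{Z}$;
the points and the index sets depend on $\e$. We are also given bounded domains
$\om_k$ with $C^2$-boundaries. The holes and the perforated strip are
\[
\om_k^\e:=y_k+\e\eta\,\om_k,\qquad
\theta_i^\e:=\bigcup_{k\in\M_i}\om_k^\e,\qquad
\theta^\e:=\theta_0^\e\cup\theta_1^\e,\qquad
\Om^\e:=\Om\setminus\overline{\theta^\e}.
\]
We write $B_t(y)$ for the disc of radius $t$ centered at $y$. The following two
assumptions are made throughout.
\begin{itemize}
\item[(A1)] There are constants $0<R_1<R_2$, $b>1$, $L>0$ such that each $\om_k$
contains a disc of radius $R_1$, lies in $B_{R_2}(0)$, and has
$|\p\om_k|\leqslant L$. The discs $B_{bR_2\e}(y_k)$ are pairwise disjoint.
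\item[(A2)] Let $b_*:=(b+1)/2$. In $B_{b_*R_2}(0)\setminus\om_k$ there is a vector
field $X_k$, bounded in $L_\infty$ uniformly in $k$, such that in the generalized
sense $\operatorname{div}X_k=0$, $X_k\cdot\nu=-1$ on $\p\om_k$, and
$X_k\cdot\nu=\varphi_k$ on $\p B_{b_*R_2}(0)$. Here $\nu$ is the outward normal and
$\varphi_k$ is a bounded function with integral $|\p\om_k|$.
\end{itemize}

By $(\cdot,\cdot)_S$ and $\|\cdot\|_S$ we denote the scalar product and the norm in
$L_2(S)$, and by $\|\cdot\|_{1,S}$ the norm in $W_2^1(S)$. We abbreviate
$\|\cdot\|_1:=\|\cdot\|_{1,\Om^\e}$.

Let $\rA=(A_{ij})$ be a real symmetric uniformly positive matrix with entries in
$W_\infty^1(\Om)$. Let $A_1,A_2\in W_\infty^1(\Om)$ be complex-valued, and let
$A_0\in L_\infty(\Om)$, $a\in W_\infty^1(\Pi)$ be real-valued. We put
\[
\fa_S(u,v):=(\rA\nabla u,\nabla v)_S
+\sum_{j=1}^2\big((A_j\p_ju,v)_S+(u,A_j\p_jv)_S\big)+(A_0u,v)_S.
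\]
The perturbed operator $\cH^\e$ is the self-adjoint operator in $L_2(\Om^\e)$
associated with the form
\[
\fh^\e(u,v):=\fa_{\Om^\e}(u,v)+(au,v)_{\p\theta_1^\e}
\quad\text{on}\quad
V^\e:=\{v\in W_2^1(\Om^\e):\ v=0\text{ on }\p\Om\cup\p\theta_0^\e\}.
\]
Thus the holes with $k\in\M_0$ carry the Dirichlet condition and the others the
Robin condition.

The homogenized operators act in $L_2(\Om)$. The operator $\cH^0_{\rm D}$ is
associated with $\fa_\Om$ on the functions in $\Wo(\Om)$ vanishing on $\g$. For real
$\beta\in W_\infty^1(\g)$, the operator $\cH^0_\beta$ is associated with
$\fa_\Om(u,v)+(\beta u,v)_\g$ on $\Wo(\Om)$. For $\beta=0$ we write $\cH^0$.
Functions on $\Om$ are restricted to $\Om^\e$ without comment. In all statements
$\e$ is sufficiently small and $C$ is independent of $\e$.

\begin{theorem}\label{thD}
Let $\e\ln\eta\to0$, and suppose that
\begin{itemize}
\item[\rm(A3)] for some $R_3>bR_2$ the discs $B_{R_3\e}(y_k)$, $k\in\M_0$, cover
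$\{|\tau|<bR_2\e\}$.
\end{itemize}
Then
\[
\|(\cH^\e-\iu)^{-1}-(\cH^0_{\rm D}-\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om^\e)}
\leqslant C\e^{1/2}\big(|\ln\eta|^{1/2}+1\big).
\]
\end{theorem}

To describe the delta-interactions we introduce the arcs
$I_k:=\{\varrho(s):\,|s-s_k|<bR_2\e\}$. Given numbers $\alpha_k$, let $\alpha^\e$ be
equal to $\alpha_k$ on $I_k$ and to zero on the rest of $\g$. Assumptions (A4) and
(A5) of \cite{BCD} are the following condition, for two choices of $\alpha_k$.
\begin{itemize}
\item[(A4)] There are a real $\alpha\in W_\infty^1(\g)$ and $\vk=\vk(\e)\to+0$ such
that for all $n\in\mathcal{N}$
\begin{equation}\label{A4}
\sum_{q\in\mathbb{Z}}\frac1{|q|+1}
\bigg|\int_n^{n+\ell}(\alpha^\e-\alpha)\,e^{-\frac{\iu q}{2\pi\ell}(s-n)}\,ds\bigg|^2
\leqslant\vk^2.
\end{equation}
\end{itemize}

\begin{theorem}\label{thC}
Let $-1/(\e\ln\eta)=\rho+\mu$, where $\rho\geqslant0$ is a constant and
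$\mu=\mu(\e)\to0$. Suppose {\rm(A4)} with $\alpha_k=\pi/(bR_2)$ for $k\in\M_0$ and
$\alpha_k=0$ for $k\in\M_1$. Put
\[
\beta:=(\rho+\mu)\,\alpha\sqrt{\det\rA},\qquad
\beta_0:=\rho\,\alpha\sqrt{\det\rA}.
\]
Then, with the explicit function $W^\e$ given by \eqref{W},
\begin{align}
\|(\cH^\e-\iu)^{-1}-(\cH^0_\beta-\iu)^{-1}\|_{L_2(\Om)\to L_2(\Om^\e)}
&\leqslant C(\e^{1/2}+\vk),\label{C1}\\
\|(\cH^\e-\iu)^{-1}-(\cH^0_{\beta_0}-\iu)^{-1}\|_{L_2(\Om)\to L_2(\Om^\e)}
&\leqslant C(\e^{1/2}+\vk+|\mu|),\label{C2}\\
\|(\cH^\e-\iu)^{-1}-(1-W^\e)(\cH^0_\beta-\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om^\e)}
&\leqslant C\big(\e^{1/2}+\vk(\rho+\mu)\big).\label{C3}
\end{align}
If $\rho=0$, then, even without {\rm(A4)},
\begin{equation}\label{C4}
\|(\cH^\e-\iu)^{-1}-(\cH^0-\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om^\e)}
\leqslant C\mu^{1/2}.
\end{equation}
\end{theorem}

In the next two theorems there are no Dirichlet holes. We denote
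\[
\sigma:=\eta\,(1+\e|\ln\eta|)^{1/2}.
\]

\begin{theorem}\label{thN}
Let $\M_0=\emptyset$, and let either $\eta\to0$ or $a\equiv0$. Then
\[
\|(\cH^\e-\iu)^{-1}-(\cH^0-\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om^\e)}\leqslant
\begin{cases}C\sigma,&a\not\equiv0,\\ C\e^{1/2}\sigma,&a\equiv0.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thR}
Let $\M_0=\emptyset$ and $\eta=\mathrm{const}$. Suppose {\rm(A4)} with
$\alpha_k=|\p\om_k|\eta/(2bR_2)$. Then
\[
\|(\cH^\e-\iu)^{-1}-(\cH^0_{\alpha a}-\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om^\e)}
\leqslant C(\e^{1/2}+\vk).
\]
\end{theorem}

We now compare these statements with Theorems 2.1--2.4 in the arXiv version of
\cite{BCD}. Three estimates are stronger. The bounds given there in the situation of
Theorem~\ref{thN} are $C\eta|\ln\eta|^{1/2}$ and
$C\e^{1/2}\eta(|\ln\eta|^{1/2}+1)$; ours contain no logarithm as long as
$\e\ln\eta$ is bounded. The bound given there in \eqref{C4} is
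$C(\e^{1/2}+\mu^{1/2})$, and the absence of $\e^{1/2}$ is conjectured in
\cite[Sec.~8.1]{BCD}.

One formula is corrected. In \cite{BCD} the coefficients $\beta$, $\beta_0$ contain
$1/\det\rA$ in place of $\sqrt{\det\rA}$. The two agree if $\det\rA=1$, but the
former cannot be right in general. Indeed, let all holes be Dirichlet ones and
multiply the coefficients by a constant $c>0$. Then $\cH^\e$, and hence its limit and
$\beta_0$, are multiplied by $c$, whereas $1/\det\rA$ is divided by $c^2$. We also
write $|\mu|$ in \eqref{C2}, since $\mu$ may be negative.

The last result concerns the spectrum.

\begin{theorem}\label{thS}
Under the hypotheses of any of Theorems~\ref{thD}--\ref{thR}, let $\cH^0_*$ be the
corresponding homogenized operator, with $\cH^0_*=\cH^0_{\beta_0}$ for
Theorem~\ref{thC}. A point outside the spectrum of $\cH^0_*$ lies outside the
spectrum of $\cH^\e$ for small $\e$. Each point of the spectrum of $\cH^0_*$ is a
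limit, as $\e\to0$, of points of the spectra of $\cH^\e$.
\end{theorem}

In what follows $C$ and $c$ are positive constants independent of $\e$, $k$ and the
functions being estimated. We put $r:=\e\eta$ and $\lambda:=1+|\ln\eta|$, and note
that $\eta\lambda\leqslant1$ and $\sigma\leqslant1$. We use the discs
\[
D_k:=B_{b_*R_2r}(y_k),\qquad D:=\bigcup_kD_k,\qquad G_k:=B_{R\e}(y_k),
\]
where $R:=R_3$ in Section~4 and $R:=bR_2$ in the later sections. By (A1), the $D_k$
are disjoint, the $I_k$ are disjoint, and $D_k\cup I_k\subset G_k$. The $G_k$ overlap
with bounded multiplicity, and they are disjoint if $R=bR_2$. The mean value of
$\phi$ over $I_k$ is denoted by $\av\phi$.

\section{Preliminaries}

We begin with two standard facts. First, integration along the normals to $\g$
gives, for $\phi\in W_2^1(\Om\setminus\g)$, either trace of $\phi$, and a fixed $c$,
\begin{equation}\label{strip}
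\|\phi\|_\g^2\leqslant C\|\phi\|_\Om\|\phi\|_{1,\Om\setminus\g},\qquad
\|\phi\|_{\{|\tau|<c\e\}}^2\leqslant C\e\|\phi\|_{1,\Om\setminus\g}^2.
\end{equation}
Second, let $B$ be a disc of small radius $t$, and let $S\subset\overline B$ be an
ellipse or a part of $\g$. If $m$ is the mean of $\phi$ over $B$, the rescaled
Poincar\'e and trace inequalities read
\begin{equation}\label{Poin}
t^{-1}\|\phi-m\|_B+t^{-1/2}\|\phi-m\|_S\leqslant C\|\nabla\phi\|_B.
\end{equation}
The constant is uniform because $S$ lies on at most four graphs of slope at most one.
We call an average of $\phi$ a \emph{regular mean in $B$} if it is taken with a
probability density bounded by $Ct^{-2}$ on $B$, or by $Ct^{-1}$ on such a curve $S$.
By \eqref{Poin} and the Cauchy--Schwarz inequality, any two regular means differ by
at most $C\|\nabla\phi\|_B$. In particular, any of them can serve as $m$ in
\eqref{Poin}.

\begin{lemma}\label{lmCell}
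For $\phi\in W_2^1(\Om)$,
\begin{gather}
\|\phi-\av\phi\|_{\g\cap G_k}^2\leqslant C\e\|\nabla\phi\|_{G_k}^2,\qquad
\|\phi-\av\phi\|_{D_k}^2\leqslant Cr^2\lambda\|\nabla\phi\|_{G_k}^2,\label{cell}\\
\|\phi\|_D^2\leqslant C\e\eta^2\big(\|\phi\|_\g^2+\e\lambda\|\nabla\phi\|_\Om^2\big)
\leqslant C\e\sigma^2\|\phi\|_{1,\Om}^2.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
The first estimate is \eqref{Poin}, since $\av\phi$ is a regular mean in $G_k$. Let
$m(t)$ be the mean of $\phi$ over $\p B_t(y_k)$. Integration along the radii and the
Cauchy--Schwarz inequality give
\[
|m(R\e)-m(b_*R_2r)|^2\leqslant\frac1{2\pi}\ln\frac{R}{b_*R_2\eta}\,
\|\nabla\phi\|_{G_k}^2\leqslant C\lambda\|\nabla\phi\|_{G_k}^2.
\]
Here $m(R\e)$ is a regular mean in $G_k$ and $m(b_*R_2r)$ is one in $D_k$, so
\eqref{Poin} yields the second estimate. Summing it over $k$ and using
$\e|\av\phi|^2\leqslant C\|\phi\|_{I_k}^2$ and \eqref{strip}, we get \eqref{small}.
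\end{proof}

The next lemma introduces the modified test function. It is the only place where
(A2) is used.

\begin{lemma}\label{lmHat}
For each $v\in V^\e$ there is $\hv\in\Wo(\Om)$ which coincides with $v$ in
$\Om^\e\setminus\bigcup_{k\in\M_1}D_k$ and equals a constant $v_k$ on each hole
$\om_k^\e$, with $v_k=0$ for $k\in\M_0$. Moreover,
\begin{gather}
\|\hv\|_\Om\leqslant C\|v\|_{\Om^\e},\qquad
\|\nabla\hv\|_\Om\leqslant C\|\nabla v\|_{\Om^\e},\label{hat1}\\
r^{-1}\|v-\hv\|_{\Om^\e}+r^{-1/2}\|v-\hv\|_{\p\theta^\e}
\leqslant C\|\nabla v\|_{\Om^\e},\label{hat2}\\
|v_k-\av\hv|^2\leqslant C\lambda\|\nabla\hv\|_{G_k}^2.\label{hat3}
\end{gather}
\end{lemma}

\begin{proof}
We extend $v$ by zero into the Dirichlet holes. For $k\in\M_1$ we work in the
variable $(x-y_k)/r$, which we denote again by $x$. Let $v_k$ be the mean of $v$ over
the annulus $K:=\{R_2<|x|<b_*R_2\}$. Fix a smooth cut-off $\chi$ supported in
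$B_{b_*R_2}(0)$ and equal to one on $B_{R_2}(0)$, and put
$\hv:=(1-\chi)v+\chi v_k$ in $B_{b_*R_2}(0)$. We have $|v_k|\leqslant C\|v\|_K$, and
$\|v-v_k\|_K\leqslant C\|\nabla v\|_K$ by the Poincar\'e inequality in $K$. This gives
\eqref{hat1}. It also shows that $w:=v-\hv=\chi(v-v_k)$ satisfies
$\|\nabla w\|_Y\leqslant C\|\nabla v\|_Y$, where
$Y:=B_{b_*R_2}(0)\setminus\overline{\om_k}$.

The function $w$ vanishes near the outer circle. We apply the divergence theorem in
$Y$ to $|w|^2X_k$ and then to $|w|^2x$; this is justified by the density of smooth
functions. We obtain
\[
\|w\|_{\p\om_k}^2\leqslant C\|w\|_Y\|\nabla w\|_Y,\qquad
\|w\|_Y^2\leqslant C\|w\|_{\p\om_k}^2+C\|w\|_Y\|\nabla w\|_Y.
\]
Hence $\|w\|_Y+\|w\|_{\p\om_k}\leqslant C\|\nabla w\|_Y$. Scaling back and summing
over $k$, we get \eqref{hat2}. Finally, \eqref{hat3} follows from \eqref{cell},
because $\hv=v_k$ on a subset of $D_k$ of area at least $\pi R_1^2r^2$.
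\end{proof}

\begin{lemma}\label{lmCoer}
For $v\in V^\e$,
\begin{equation}\label{coer}
\|v\|_{\p\theta^\e}^2\leqslant C\eta^{-1}\sigma^2\|v\|_1^2,\qquad
\|v\|_1^2\leqslant C\big|\fh^\e(v,v)-\iu\|v\|_{\Om^\e}^2\big|.
\end{equation}
\end{lemma}

\begin{proof}
By (A1), $\|\hv\|_{\p\theta^\e}^2\leqslant Lr\sum_k|v_k|^2\leqslant
Cr^{-1}\|\hv\|_D^2$. Together with \eqref{small}, \eqref{hat1}, \eqref{hat2} and
\eqref{strip} this gives
\[
\|v\|_{\p\theta^\e}^2\leqslant
C\eta\big(\|v\|_{\Om^\e}\|v\|_1+\e\lambda\|v\|_1^2\big),
\]
which implies the first estimate. Since $\eta\lambda\leqslant1$, ellipticity and
Young's inequality also give
$\fh^\e(v,v)\geqslant c\|v\|_1^2-C\|v\|_{\Om^\e}^2$ for small $\e$. In particular,
$\fh^\e$ is closed and semibounded. The second estimate follows because $\fh^\e(v,v)$
is real.
\end{proof}

From now on we fix $f$ with $\|f\|_\Om\leqslant1$ and put
\[
u^\e:=(\cH^\e-\iu)^{-1}f,\qquad u:=(\cH^0_*-\iu)^{-1}f,\qquad
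\fb_S(\phi,\psi):=\fa_S(\phi,\psi)-\iu(\phi,\psi)_S.
\]
Here $\cH^0_*$ is either $\cH^0_{\rm D}$, or $\cH^0_\beta$ with $\beta$ in a bounded
subset of $W_\infty^1(\g)$. By \eqref{strip}, the forms of these operators are
coercive in the same sense as in \eqref{coer}. Therefore $\|u\|_{1,\Om}\leqslant C$.

We use the classical regularity theorem in the following form. Let $u\in\Wo(\Om)$
solve, on each side of $\g$, the elliptic equation associated with $\fa_\Om$ with a
right hand side $F\in L_2(\Om)$. Suppose that either $u=0$ on $\g$, in which case we
put $g:=0$, or the jump of the conormal derivative of $u$ on $\g$ is the trace of some
$g\in W_2^1(\Pi)$. Then
\[
\|u\|_{W_2^2(\Om\setminus\g)}\leqslant
C\big(\|F\|_\Om+\|u\|_{1,\Om}+\|g\|_{1,\Pi}\big),
\]
and $u\in W_2^2(\Om)$ if the jump is zero. These are the local interior, boundary and
transmission estimates for Lipschitz coefficients \cite[Thms.~4.16, 4.18, 4.20]{McL},
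summed over a covering by discs of a fixed radius. In our case $F=f+\iu u$, and the
jump for $\cH^0_\beta$ is $\beta u$. Thus
\begin{equation}\label{reg}
\|u\|_{W_2^2(\Om\setminus\g)}\leqslant C,\qquad
\fb_\Om(u,\phi)+(h,\phi)_\g=(f,\phi)_\Om\quad\text{for all }\phi\in\Wo(\Om),
\end{equation}
with $\|h\|_\g\leqslant C$. For $\cH^0_\beta$ we have $h=\beta u$. For
$\cH^0_{\rm D}$ the identity is Green's formula, and $h$ is the jump of the conormal
derivative.

For $n\in\mathcal{N}$ let $Q_n:=(n-\ell,n+2\ell)\times(-\tau_0,\tau_0)$ in the
variables $(s,\tau)$, and let $N_n:=\|u\|_{W_4^1(Q_n)}$. The function $u$ has no jump
on $\g$, so \eqref{reg} and the Sobolev embedding on both halves of $Q_n$ give
$\sum_nN_n^2\leqslant C$. We put $U_k:=N_n$ if $s_k\in[n,n+\ell)$. Each $n$ serves at
most $C/\e$ indices $k$, and $W_4^1(Q_n)\subset C^{1/2}(\overline{Q_n})$. Hence, for a
fixed $p\in W_\infty^1(\Pi)$ and $x\in G_k$,
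\begin{equation}\label{U}
\begin{gathered}
\e\sum_kU_k^2\leqslant C,\qquad
|u(x)|+\|u\|_{W_4^1(G_k)}\leqslant CU_k,\\
|(pu)(x)-(pu)(y_k)|\leqslant CU_k|x-y_k|^{1/2}.
\end{gathered}
\end{equation}
In particular, by \eqref{coer},
\begin{equation}\label{rob}
\|u\|_{\p\theta^\e}^2\leqslant Cr\sum_kU_k^2\leqslant C\eta,\qquad
|(au,v)_{\p\theta_1^\e}|\leqslant C\sigma\|v\|_1\quad\text{for }v\in V^\e.
\end{equation}

All four theorems will be derived from the next lemma.

\begin{lemma}\label{lmMain}
Let $W$ be a bounded Lipschitz function on $\Om$ equal to one on $\theta_0^\e$.
Suppose that
\[
T(v):=(h,\hv)_\g-\big(a(1-W)u,v\big)_{\p\theta_1^\e}+\fb_{\Om^\e}(Wu,v)
\]
satisfies $|T(v)|\leqslant\delta\|v\|_1$ for all $v\in V^\e$. Then
\[
\|u^\e-(1-W)u\|_1\leqslant C(\delta+\e^{1/2}).
\]
If $\cH^0_*=\cH^0$, the term $\e^{1/2}$ can be replaced by $\e^{1/2}\sigma$.
\end{lemma}

\begin{proof}
The function $z:=u^\e-(1-W)u$ belongs to $V^\e$. Put
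$\fr_S(\phi):=(f,\phi)_S-\fb_S(u,\phi)$, so that $\fr_\Om(\hv)=(h,\hv)_\g$ by
\eqref{reg}. The equation for $u^\e$ then gives
\begin{equation}\label{id}
\fh^\e(z,v)-\iu(z,v)_{\Om^\e}=T(v)+E(v),\qquad
E(v):=\fr_{\Om^\e}(v)-\fr_\Om(\hv).
\end{equation}
Since $v=\hv$ outside $D$, we have $E(v)=\fr_{D\cap\Om^\e}(v)-\fr_D(\hv)$. By
\eqref{hat1}, \eqref{hat2}, \eqref{small} and $r\leqslant\e^{1/2}\sigma$,
\[
|E(v)|\leqslant C\|u\|_{1,D}\|v\|_1+\|v\|_{D\cap\Om^\e}+\|\hv\|_D
\leqslant C\big(\|u\|_{1,D}+\e^{1/2}\sigma\big)\|v\|_1.
\]
We always have $\|u\|_{1,D}\leqslant C\e^{1/2}$, by \eqref{strip} and \eqref{reg}. If
$\cH^0_*=\cH^0$, then $u\in W_2^2(\Om)$, and \eqref{small} applied to $u$ and
$\nabla u$ gives $\|u\|_{1,D}\leqslant C\e^{1/2}\sigma$. It remains to take $v=z$ in
\eqref{id} and use \eqref{coer}.
\end{proof}

The last lemma turns sums over the holes into integrals over the curve.

\begin{lemma}\label{lmSum}
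Suppose {\rm(A4)} with uniformly bounded $\alpha_k$, and fix $p\in W_\infty^1(\Pi)$.
For $\phi\in W_2^1(\Om)$,
\[
\Big|\sum_k|I_k|\,\alpha_k\,(pu)(y_k)\overline{\av\phi}-(\alpha pu,\phi)_\g\Big|
\leqslant C(\e^{1/2}+\vk)\|\phi\|_{1,\Om}.
\]
\end{lemma}

\begin{proof}
The sum equals $\sum_k\int_{I_k}\alpha^\e(pu)(y_k)\overline\phi\,ds$. By \eqref{U}, it
differs from $(\alpha^\e pu,\phi)_\g$ by at most
$C\e\sum_kU_k\|\phi\|_{I_k}\leqslant C\e^{1/2}\|\phi\|_\g$.

To replace $\alpha^\e$ by $\alpha$, let $g:=\psi(s-n)\,pu\overline\phi$, where $\psi$
is a fixed smooth cut-off supported in $(-\ell,2\ell)$ and equal to one on
$[0,\ell]$. The embeddings $W_4^1\subset L_\infty$ and $W_2^1\subset L_4$ give
$\|g\|_{1,Q_n}\leqslant CN_n\|\phi\|_{1,Q_n}$. We extend $g$ by zero to an
$s$-interval of length $4\pi^2\ell$, and then periodically. By the trace theorem,
\[
g\big|_{\tau=0}=\sum_qg_q\,e^{-\frac{\iu q}{2\pi\ell}(s-n)},\qquad
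\sum_q(|q|+1)|g_q|^2\leqslant C\|g\|_{1,Q_n}^2.
\]
Now \eqref{A4} and the Cauchy--Schwarz inequality yield
\[
\bigg|\int_n^{n+\ell}(\alpha^\e-\alpha)pu\overline\phi\,ds\bigg|
\leqslant C\vk N_n\|\phi\|_{1,Q_n}.
\]
Summation over $n\in\mathcal{N}$ completes the proof.
\end{proof}

\section{Homogenized Dirichlet condition}

Here we prove Theorem~\ref{thD}. Let $\cH^0_*=\cH^0_{\rm D}$. We take $W=1$ for
$|\tau|\leqslant R_2\e$, $W=0$ outside $P:=\{|\tau|<2R_2\e\}$, and $W$ linear in
$|\tau|$ in between. Then $W=1$ on all the holes, so the second term in $T$ vanishes.
Since $u=0$ on $\g$, we have $\|u\|_P\leqslant C\e\|\nabla u\|_P$. Hence, by
\eqref{strip} and \eqref{reg},
\[
\|Wu\|_{1,\Om}\leqslant C\|u\|_{1,P}\leqslant C\e^{1/2}.
\]
By (A3), the discs $G_k$ with $k\in\M_0$ cover $\g$, and $v_k=0$ for these $k$. So
\eqref{cell} and \eqref{hat3} give
\[
\|\hv\|_\g^2\leqslant
C\e\sum_{k\in\M_0}\big(|\av\hv|^2+\|\nabla\hv\|_{G_k}^2\big)
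\leqslant C\e\lambda\|v\|_1^2.
\]
Thus $|T(v)|\leqslant C(\e\lambda)^{1/2}\|v\|_1$. Lemma~\ref{lmMain} and the bound for
$Wu$ give $\|u^\e-u\|_1\leqslant C(\e\lambda)^{1/2}$, as required. \qed

\section{Robin condition}

In this section $\M_0=\emptyset$, and we take $W=0$. Here and below $X\approx Y$ means
that $|X-Y|\leqslant C\e^{1/2}\|v\|_1$.

\subsection{Proof of Theorem~\ref{thN}}

Let $\cH^0_*=\cH^0$. Then $h=0$ and $T(v)=-(au,v)_{\p\theta^\e}$. Lemma~\ref{lmMain}
applies with $\delta=C\sigma$ by \eqref{rob}, and with $\delta=0$ if $a\equiv0$. \qed

\subsection{Proof of Theorem~\ref{thR}}

Let $\cH^0_*=\cH^0_{\alpha a}$. Then
$T(v)=(\alpha au,\hv)_\g-(au,v)_{\p\theta^\e}$. By \eqref{hat2} and \eqref{rob},
$(au,v)_{\p\theta^\e}\approx(au,\hv)_{\p\theta^\e}$. On $\p\om_k^\e$ we have
$\hv=v_k$. Since $\lambda$ is now constant, \eqref{hat3} and \eqref{U} give there
\[
\big|au\,\overline{v_k}-(au)(y_k)\overline{\av\hv}\big|
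\leqslant CU_k\big(\|\nabla\hv\|_{G_k}+\|\hv\|_{I_k}\big).
\]
We integrate this over $\p\om_k^\e$, whose length is
$r|\p\om_k|=|I_k|\alpha_k\leqslant L\e$, and sum over $k$. By \eqref{U},
\[
(au,v)_{\p\theta^\e}\approx\sum_k|I_k|\,\alpha_k\,(au)(y_k)\overline{\av\hv}.
\]
Lemma~\ref{lmSum} with $p=a$ yields $|T(v)|\leqslant C(\e^{1/2}+\vk)\|v\|_1$, and
Lemma~\ref{lmMain} completes the proof. \qed

\section{Homogenized delta-interaction for Dirichlet holes}

Here we prove Theorem~\ref{thC}. In $G_k$, $k\in\M_0$, we use the variable
$\xi:=\rA(y_k)^{-1/2}(x-y_k)$, whose length is uniformly comparable with $|x-y_k|$.
Fix $R_4,R_5>0$ such that $\om_k^\e\subset\{|\xi|<R_4r\}$ and
$\{|\xi|<R_5\e\}\subset G_k$ for all $k\in\M_0$. We define
\begin{equation}\label{W}
W=W^\e:=\min\Big\{1,\ \frac1\Lambda\ln_+\frac{R_5\e}{|\xi|}\Big\}
\quad\text{in }G_k,\ k\in\M_0,\qquad\Lambda:=\ln\frac{R_5}{R_4\eta},
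\end{equation}
and $W:=0$ elsewhere, where $\ln_+:=\max\{\ln,0\}$. For $R_4=R_5$ this is the
corrector of \cite{BCD}. We allow two constants because a single one need not satisfy
both inclusions.

We have $W=1$ on $\theta_0^\e$ and $W=0$ near $\theta_1^\e$. Since
$\Lambda=|\ln\eta|+O(1)$ and $\eta\lambda^{3/2}\leqslant C$,
\begin{equation}\label{Lam}
\frac1{\e\Lambda}=(\rho+\mu)(1+O(\e)),\qquad
\sigma\leqslant\frac C\Lambda\leqslant C\e.
\end{equation}
Direct integration in polar coordinates gives
\begin{equation}\label{W1}
\|\nabla W\|_{G_k}^2\leqslant\frac C\Lambda,\qquad
\big\||x-y_k|^{1/2}\nabla W\big\|_{G_k}^2+\|W\|_{L_4(G_k)}^2
\leqslant\frac{C\e}{\Lambda^2}.
\end{equation}
By \eqref{U} and H\"older's inequality it follows that
\begin{equation}\label{W2}
\|Wu\|_\Om+\|W\nabla u\|_\Om\leqslant\frac C\Lambda,\qquad
\|u\nabla W\|_\Om^2\leqslant\frac C{\e\Lambda}.
\end{equation}

First let $\rho=0$ and $\cH^0_*=\cH^0$, so that $h=0$. By \eqref{Lam} and \eqref{W2},
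$\sigma+\|Wu\|_{1,\Om}\leqslant C\mu^{1/2}$. Hence
$|T(v)|\leqslant C\mu^{1/2}\|v\|_1$ by \eqref{rob}, and Lemma~\ref{lmMain} gives
\eqref{C4}.

Now let $\rho$ be arbitrary, $\cH^0_*=\cH^0_\beta$ and $p:=\sqrt{\det\rA}$. By
\eqref{rob} and \eqref{Lam}, and since $v=\hv$ in $G_k\cap\Om^\e$ for $k\in\M_0$,
\[
T(v)\approx(\beta u,\hv)_\g+\fb_\Om(Wu,\hv).
\]
The terms of $\fb_\Om(Wu,\hv)$ not containing $\nabla W$ are $\approx0$ by
\eqref{W2}. So are the terms $(A_ju\,\p_jW,\hv)_\Om$, by \eqref{W2} and \eqref{strip},
because $W$ is supported in $\{|\tau|\leqslant R\e\}$. In the remaining term
$(u\rA\nabla W,\nabla\hv)_\Om$ we freeze $u\rA$ at the points $y_k$. By \eqref{U} and
\eqref{W1}, the error is at most $C\Lambda^{-1}\|v\|_1$. Therefore
\[
\fb_\Om(Wu,\hv)\approx
\sum_{k\in\M_0}u(y_k)\big(\rA(y_k)\nabla W,\nabla\hv\big)_{G_k}.
\]
We pass to polar coordinates $(t,\vartheta)$ in the variable $\xi$. Since
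$dx=p(y_k)\,d\xi$,
\[
\big(\rA(y_k)\nabla W,\nabla\hv\big)_{G_k}
=-\frac{p(y_k)}\Lambda\int_0^{2\pi}\!\!\int_{R_4r}^{R_5\e}
\overline{\p_t\hv}\,dt\,d\vartheta
=-\frac{2\pi p(y_k)}\Lambda\,\overline{(m_k^+-m_k^-)},
\]
where $m_k^+$ and $m_k^-$ are the means of $\hv$ in $\vartheta$ over the ellipses
$|\xi|=R_5\e$ and $|\xi|=R_4r$.

Both $m_k^+$ and $\av\hv$ are regular means in $G_k$. Both $m_k^-$ and the mean of
$\hv$ over $\om_k^\e$, which is zero, are regular means in a disc
$B_{Cr}(y_k)\subset G_k$. Hence
\[
|m_k^+-m_k^--\av\hv|\leqslant C\|\nabla\hv\|_{G_k}.
\]
By \eqref{U} and \eqref{Lam}, $\Lambda^{-1}\sum_kU_k\|\nabla\hv\|_{G_k}\approx0$.
Since $|I_k|\alpha_k=2\pi\e$ for $k\in\M_0$, we arrive at
\[
\fb_\Om(Wu,\hv)\approx
-\frac1{\e\Lambda}\sum_k|I_k|\,\alpha_k\,(pu)(y_k)\overline{\av\hv}.
\]
By Lemma~\ref{lmSum} and \eqref{Lam}, the right hand side differs from
$-(\beta u,\hv)_\g$ by at most $C(\rho+\mu)(\e^{1/2}+\vk)\|v\|_1$. Thus
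\[
|T(v)|\leqslant C\big(\e^{1/2}+\vk(\rho+\mu)\big)\|v\|_1,
\]
and Lemma~\ref{lmMain} gives \eqref{C3}. Estimate \eqref{C1} follows because
$\|Wu\|_\Om\leqslant C\e$.

Finally, let $u_0:=(\cH^0_{\beta_0}-\iu)^{-1}f$ and $w:=u-u_0$. Then
\[
\fb_\Om(w,w)+(\beta w,w)_\g=\big((\beta_0-\beta)u_0,w\big)_\g.
\]
By coercivity and \eqref{strip}, $\|w\|_{1,\Om}\leqslant C|\mu|$, and \eqref{C2}
follows from \eqref{C1}. \qed

\section{Spectrum}

Here we prove Theorem~\ref{thS}. Let $\mathcal{R}^\e:=(\cH^\e-\iu)^{-1}\oplus0$ in
$L_2(\Om)=L_2(\Om^\e)\oplus L_2(\theta^\e)$, and let
$\mathcal{R}^0:=(\cH^0_*-\iu)^{-1}$. Since $\|u\|_{\theta^\e}\leqslant C\e^{1/2}$ by
\eqref{strip}, the estimates already proved give
$\|\mathcal{R}^\e-\mathcal{R}^0\|\to0$. Both operators are normal, so the Hausdorff
distance between their spectra is at most $\|\mathcal{R}^\e-\mathcal{R}^0\|$. Apart
from the point zero, these spectra are the images of the spectra of $\cH^\e$ and
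$\cH^0_*$ under $t\mapsto(t-\iu)^{-1}$. This map is a homeomorphism of $\mathbb{R}$
onto a circle with the point zero removed, and the theorem follows. \qed

\section{The frequencies in Assumption (A4)}

We have used \eqref{A4} exactly as it is stated in \cite{BCD}, with exponentials of
period $4\pi^2\ell$. One might expect the exponentials $e^{-2\pi\iu q(s-n)/\ell}$
instead. For a closed curve our proof covers this version too: one omits the cut-off
in Lemma~\ref{lmSum}. For an infinite curve this version would make Theorem~\ref{thR}
false, as the following example shows.

Take the Laplacian, a straight line $\g$, $a=\eta=1$, $\om_k=B_1(0)$, $R_2=5/4$ and
$b=6/5$. Let $t:=\e^{1/4}$. We put a Robin hole at every second point of
$3\e\mathbb{Z}$, except that we use all these points within distance $t$ of an even
integer and none within distance $t$ of an odd integer. With $\alpha=\pi/3$ we get
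$\alpha^\e-\alpha=g_0+g_1$. Here $g_0=(-1)^n\pi/3$ for $|s-n|<t$, $n\in\mathbb{Z}$,
and $g_0=0$ otherwise. The function $g_1$ is bounded, and its integrals over
intervals of length at most one are $O(\e)$.

On $(n,n+1)$ the $1$-periodic Fourier coefficients of $g_0$ are
$O(\min\{t^2|q|,|q|^{-1}\})$. Those of $g_1$ satisfy $\sum|c_q|^2\leqslant C$ and
$\sum|c_q|^2(|q|+1)^{-2}\leqslant C\e^2$, whence
$\sum|c_q|^2(|q|+1)^{-1}\leqslant C\e$. So the modified condition holds with
$\vk=Ct$.

Fix $f$ such that $u(\varrho(0))\neq0$. For a small fixed $c$ let
\[
v:=\ln_+\frac{c}{\max\{t,|x-\varrho(0)|\}}.
\]
Then $\|v\|_1\leqslant C|\ln t|^{1/2}$ and $|\hv-v|\leqslant C\e/t$. By Section~5.2
and the first step in the proof of Lemma~\ref{lmSum}, the right hand side of
\eqref{id} is $\approx-((g_0+g_1)u,v)_\g$. The contribution of $g_1$ is
$O(\e|\ln t|)$ by integration by parts. That of $g_0$ has modulus at least
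$c\,t|\ln t|$. The left hand side of \eqref{id} is at most
$C\|u^\e-u\|_1\|v\|_1$ in modulus. Hence $\|u^\e-u\|_1\geqslant c\,t|\ln t|^{1/2}$,
which is not $O(\e^{1/2}+\vk)$.

\end{document}
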